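\documentclass[journal,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Insertion-Deletion Distance Bound for Randomly Permuted Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the insertion-deletion (insdel) distance of an $[n,k]_q$ linear code whose coordinates are put in uniformly random order. Let $d_{\rm H}$ be its Hamming distance, and let $\mu$ be the largest multiplicity of a symbol in a nonconstant codeword. Liu, Tang, and Zhou proved that if $\mu=o(n)$ and $k\log q=o(\sqrt{n\mu})$, then the insdel distance is at least $2d_{\rm H}-(2e+\eps)\sqrt{n\mu}$, except with probability at most $\exp(-\eps\sqrt{n\mu}/2)$. We derive this theorem from one conditional probability estimate and a union bound, with the same constant and failure probability, and with $2n$ in place of $2d_{\rm H}$. A short additional argument shows that the hypothesis on $k\log q$ is unnecessary. Consequently, a randomly ordered full-length Reed--Solomon code has insdel distance $2q-O(\sqrt{kq})$ with high probability whenever $k=o(q)$.
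\end{abstract}

\section{Introduction}

Codes that correct insertions and deletions (insdel errors) have been studied since the work of Levenshtein \cite{Levenshtein}. The relevant parameter is the insdel distance $d_{\rm I}(\cC)$, the least number of such errors that turns one codeword of $\cC$ into another. Unlike the Hamming distance $d_{\rm H}(\cC)$, it depends on the order of the coordinates. One may therefore try to obtain a good insdel code by shuffling the coordinates of a familiar linear code.

Beelen et al.~\cite{Beelen} investigated this possibility for full-length Reed--Solomon (RS) codes. They showed that, in dimension two and over large fields, almost every ordering corrects any fixed fraction less than one of insdel errors. Liu, Tang, and Zhou \cite{LTZ} then treated general $[n,k]_q$ linear codes. Let $\mu$ be the maximum symbol multiplicity among the nonconstant codewords of $\cC$, and let $\cC_\pi$ be the code obtained from a uniformly random coordinate permutation $\pi$. Their main theorem \cite[Thm.~12]{LTZ} states that, if $\mu=o(n)$ and $k\log q=o(\sqrt{n\mu})$, then
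\begin{equation}\label{eq:ltz}
 \mathbf{P}\left(d_{\rm I}(\cC_\pi)\ge 2d_{\rm H}(\cC)-(2e+\eps)\sqrt{n\mu}\right)
 \ge 1-\exp\!\left(-\frac{\eps}{2}\sqrt{n\mu}\right)
\end{equation}
for each fixed $\eps>0$ and all large $n$.

The proof in \cite{LTZ} fixes a matching between coordinates that carry equal symbols, and asks whether the random order makes it noncrossing. The answer depends on how the edges overlap. The proof therefore removes the diagonal edges, decomposes the remaining matching into paths and cycles, and excludes the cycles. It then bounds the noncrossing probability in terms of the number of paths, counts the matchings with each number of paths, and estimates the resulting sum \cite[Prop.~4, Lemma~9, Prop.~10]{LTZ}.

For other random codes, it is customary to fix the \emph{positions} of a common subsequence and to test the required equalities from left to right. This was done for random generator matrices in \cite{CGHL,CJLWZ}. The argument closest to ours is due to Verma, Hollanti, and Tajeddine \cite{VHT}, who simplified and extended the work of Con et al.~\cite{CGLZ} on random RS codes. They sample $n$ distinct evaluation points from a domain $\mathcal X$, for a function space that contains the constants and whose nonzero members have at most $Z$ zeros. They observe that each equality involves a new point, and obtain a probability bound of $Z/(|\mathcal X|-n+1)$ per step. For a permutation of a fixed code we have $n=|\mathcal X|$, and this bound is trivial. Positions are also fixed in the count of bad orderings in \cite[Prop.~2]{Beelen}, which is sharpened in \cite[Remark~16]{LTZ}. That count is specific to two-dimensional RS codes.

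Our results are the following.
\begin{itemize}
\item \textbf{A short proof of the random permutation bound.}
We prove \eqref{eq:ltz}, with $2n$ in place of $2d_{\rm H}(\cC)$, by the left-to-right method (Theorem~\ref{thm:main}). Two observations make this possible. First, a common subsequence of length $r$ occupies at most $2r$ positions, and no other value of $\pi$ needs to be revealed. Each step then has probability at most $\mu/(n-2r)$, which is accurate enough to give the constant $2e$. Second, by linearity, an equality that compares a position with itself obeys the same bound. All choices of positions are thus handled by one estimate, and their overlap pattern plays no role.

\item \textbf{The hypothesis on $k\log q$ can be dropped.}
Combining the same estimate with dimension counting, as in \cite{VHT}, we obtain the conclusion assuming only $\mu=o(n)$ (Theorem~\ref{thm:free}). For full-length RS codes, this widens the range $k=o(q/(\log q)^2)$ of \cite[Cor.~15]{LTZ} to $k=o(q)$. This step is not needed for \eqref{eq:ltz}.
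\end{itemize}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation. The proof of \eqref{eq:ltz} is in Section~\ref{subsec:main}, and its extension is in Section~\ref{subsec:free}. Section~\ref{sec:conclusion} mentions some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $[n]=\{1,\ldots,n\}$. For a permutation $\pi$ of $[n]$, put $\mathbf u_\pi=(u_{\pi(1)},\ldots,u_{\pi(n)})$ and $\cC_\pi=\{\mathbf u_\pi:\mathbf u\in\cC\}$. We write $\LCS(\cC)$ for the greatest length of a subsequence common to two distinct codewords. The symbols that survive a sequence of insertions and deletions form a common subsequence, and any common subsequence can be made to survive. This gives the standard identity
\begin{equation}\label{eq:lcs}
 d_{\rm I}(\cC)=2\bigl(n-\LCS(\cC)\bigr).
\end{equation}

An \emph{alignment} of length $r$ is a pair of sequences $i_1<\cdots<i_r$ and $j_1<\cdots<j_r$ in $[n]$. There are $\binom nr^2$ of them. The words $\mathbf u_\pi$ and $\mathbf v_\pi$ have a common subsequence of length $r$ exactly when some alignment satisfies
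\begin{equation}\label{eq:match}
 u_{\pi(i_t)}=v_{\pi(j_t)},\qquad t=1,\ldots,r.
\end{equation}

From now on, $\cC$ is an $[n,k]_q$ linear code with at least one nonconstant word, and
\[
 \mu=\mu(\cC)=\max_{\mathbf u\in\cC\setminus\langle\one\rangle,\ a\in\F_q}
 |\{x\in[n]:u_x=a\}|,
\]
where $\one$ is the all-one vector. Counting the zeros of $\mathbf u-a\one$ shows that $\mu=n-d_{\rm H}(\cC+\langle\one\rangle)$, which is the form used in \cite{LTZ}.

We call a pair $(\mathbf u,\mathbf v)$ of codewords \emph{admissible} if they are distinct and both nonconstant. If one of two distinct codewords is constant, then all their common subsequences are constant and have length at most $\mu$, in any coordinate order. Hence only admissible pairs can have a common subsequence longer than $\mu$.

\section{Lower Bounds on the Insdel Distance under Random Coordinate Permutations}\label{sec:bounds}

Throughout this section, $\pi$ is a uniformly random permutation of $[n]$.

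\subsection{Proof of the Random Permutation Bound}\label{subsec:main}

We first show that each equation in \eqref{eq:match} is unlikely, whatever happened at the earlier positions.

\begin{lemma}\label{lem:step}
Fix an admissible pair $(\mathbf u,\mathbf v)$, an alignment of length $r<n/2$, and $t\in[r]$. Conditioned on any values of $\pi(i_h)$ and $\pi(j_h)$ for $h<t$, the equation $u_{\pi(i_t)}=v_{\pi(j_t)}$ holds with probability at most
\[
 p:=\frac{\mu}{n-2r}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $i_t\le j_t$. Then $j_t$ exceeds $i_h$ and $j_h$ for all $h<t$. If $i_t<j_t$, condition on $\pi(i_t)$ as well. We have now fixed $\pi$ at fewer than $2r$ positions, none of which is $j_t$. Hence $x=\pi(j_t)$ is uniform on a set of more than $n-2r$ coordinates, and it suffices to show that at most $\mu$ values of $x$ satisfy the equation.

If $i_t<j_t$, the equation prescribes the symbol $v_x$, and $\mathbf v$ is nonconstant. If $i_t=j_t$, it says that $x$ is a zero of the codeword $\mathbf u-\mathbf v$, which is either nonconstant or a nonzero constant. In both cases there are at most $\mu$ solutions.
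\end{proof}

Since $d_{\rm H}(\cC)\le n$, the following theorem contains \eqref{eq:ltz}.

\begin{theorem}\label{thm:main}
Consider a sequence of $[n,k]_q$ linear codes $\cC$, each with a nonconstant word, such that $\mu=o(n)$ and $k\log q=o(\sqrt{n\mu})$ as $n\to\infty$. Fix $\eps>0$. Then, for all large $n$,
\begin{equation}\label{eq:main}
 \mathbf{P}\left(d_{\rm I}(\cC_\pi)\ge 2n-(2e+\eps)\sqrt{n\mu}\right)
 \ge 1-\exp\!\left(-\frac{\eps}{2}\sqrt{n\mu}\right)\longrightarrow1.
\end{equation}
\end{theorem}

\begin{proof}
Put $s=\sqrt{n\mu}$ and $r=\lceil(e+\eps/2)s\rceil$. Then $s\to\infty$, $r>\mu$, and $r=o(n)$, so we may assume $r<n/2$.

If $\LCS(\cC_\pi)\ge r$, then \eqref{eq:match} holds for some admissible pair and some alignment. For a fixed pair and alignment, applying Lemma~\ref{lem:step} for $t=1,\ldots,r$ bounds the probability of \eqref{eq:match} by $p^r$. Therefore
\begin{equation}\label{eq:union}
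 \mathbf{P}\bigl(\LCS(\cC_\pi)\ge r\bigr)\le q^{2k}\binom nr^2p^r.
\end{equation}
Using $\binom nr\le(en/r)^r$, and then $y\le e^{y-1}$ in each factor, we get
\begin{equation}\label{eq:estimate}
 \binom nr^2p^r
 \le\left(\frac{es}{r}\right)^{2r}\left(\frac{n}{n-2r}\right)^{r}
 \le\exp\!\left(2(es-r)+\frac{2r^2}{n-2r}\right)
 \le e^{-\eps s+o(s)}.
\end{equation}
As $q^{2k}=e^{o(s)}$, the probability in \eqref{eq:union} is at most $e^{-\eps s/2}$ for large $n$. Outside this event, $\LCS(\cC_\pi)\le r-1<(e+\eps/2)s$, and \eqref{eq:lcs} gives the stated distance.
\end{proof}

\subsection{Removing the Condition on the Dimension and Field Size}\label{subsec:free}

The hypothesis on $k\log q$ was used only to absorb the factor $q^{2k}$ in \eqref{eq:union}. Since the equations \eqref{eq:match} are linear in $(\mathbf u,\mathbf v)$, we can avoid this factor by following their solution space. This is the rank argument of \cite{VHT}, expressed in terms of kernels.

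\begin{theorem}\label{thm:free}
Theorem~\ref{thm:main} remains true without the hypothesis $k\log q=o(\sqrt{n\mu})$.
\end{theorem}

\begin{proof}
Keep $s$, $r$, and $p$ as above. For large $n$ we have $4\mu\le r<n/2$. Since $d_{\rm H}(\cC)\ge n-\mu$, the Singleton bound $k\le n-d_{\rm H}(\cC)+1$ gives $2k\le2(\mu+1)\le4\mu$.

Fix an alignment of length $r$. Let $W_t\subseteq\cC\times\cC$ be the space of pairs satisfying the first $t$ equations in \eqref{eq:match}, so that
\[
 \cC\times\cC=W_0\supseteq W_1\supseteq\cdots\supseteq W_r.
\]
Let $A_t$ be the event that $W_t=W_{t-1}$ and this space contains an admissible pair. Condition on the values $\pi(i_h),\pi(j_h)$ for $h<t$. They determine $W_{t-1}$ and which of $A_1,\ldots,A_{t-1}$ occur. If $W_{t-1}$ contains no admissible pair, then $A_t$ is impossible. Otherwise, fix such a pair. The event $A_t$ requires it to satisfy the $t$-th equation, so $A_t$ has conditional probability at most $p$ by Lemma~\ref{lem:step}. It follows that
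\[
 \mathbf{P}\Bigl(\,\bigcap_{t\in T}A_t\Bigr)\le p^{|T|}
 \qquad\text{for every }T\subseteq[r].
\]

If $W_r$ contains an admissible pair, then so does every $W_t$. At most $2k\le4\mu$ inclusions in the chain are strict, so at least $r-4\mu$ of the events $A_t$ then occur. This has probability at most
\[
 \binom{r}{4\mu}p^{r-4\mu}
 \le\left(\frac{er}{4\mu p}\right)^{4\mu}p^r
 \le\left(\frac n\mu\right)^{8\mu}p^r,
\]
where we used $er/4\le n$ and $1/p\le n/\mu$. Summing over the alignments, we obtain \eqref{eq:union} with $(n/\mu)^{8\mu}$ in place of $q^{2k}$. This factor is $e^{o(s)}$, because
\[
 \frac{8\mu\log(n/\mu)}{s}=8\sqrt{\frac\mu n}\,\log\frac n\mu\longrightarrow0.
\]
Now \eqref{eq:estimate} and \eqref{eq:lcs} give \eqref{eq:main} as before.
\end{proof}

For MDS codes, the resulting bound does not involve the field size.

\begin{corollary}\label{cor:mds}
Consider a sequence of $[n,k]_q$ MDS codes $\cC$ with $\one\in\cC$ and $2\le k=o(n)$. Fix $\eps>0$. Then, for all large $n$,
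\[
 \mathbf{P}\left(d_{\rm I}(\cC_\pi)\ge2n-(2e+\eps)\sqrt{(k-1)n}\right)
 \ge1-\exp\!\left(-\frac\eps2\sqrt{(k-1)n}\right).
\]
In particular, this holds with $n=q$ for full-length RS codes of dimension $2\le k=o(q)$.
\end{corollary}

\begin{proof}
Since $k\ge2$, the code has a nonconstant word. Since $\one\in\cC$, we have $\mu=n-d_{\rm H}(\cC)=k-1$. Apply Theorem~\ref{thm:free}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The random permutation theorem of Liu, Tang, and Zhou follows from revealing the permutation only at the positions of a prospective common subsequence. The same estimate shows that the theorem needs no assumption beyond $\mu=o(n)$. Their upper bound for projective codes and their explicit orderings are separate results, which we have not revisited.

The constant $2e$ comes from a first moment calculation, as does the classical bound $(e+o(1))\sqrt n$ for the longest increasing subsequence of a random permutation \cite{Hammersley}. We do not claim that it is optimal. It would be interesting to find the best constant in \eqref{eq:main}, and to decide whether a gap of order $\sqrt{kq}$ from $2q$ is unavoidable for full-length RS codes of growing dimension.

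\end{document}
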